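\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\epsi}{\epsilon}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title[Pursuit-evasion games without a long-run value]{Non-existence of the long-run value for some analytic pursuit-evasion games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the vanishing discount limit and the long-time average for the convex-concave eikonal equation, which describes a pursuit-evasion game on the $d$-dimensional torus. For $d=1$, the normalized discounted value converges by a theorem of Cardaliaguet. We show that convergence fails in every dimension $d\geq 2$, even when the cost is a trigonometric polynomial and the speeds of the players are real-analytic and arbitrarily close to one. The proof identifies an average with respect to a Mather measure that decides which player prevails, and then uses approximation by conjugation to reverse the outcome infinitely often. Finally, we give a smooth example with state-independent dynamics.
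\end{abstract}

\maketitle

\section{Introduction}

In a pursuit-evasion game, two players control their own positions, and one pays the other a running cost that depends on both positions. The value solves a Hamilton-Jacobi-Isaacs equation whose Hamiltonian is convex in one group of variables and concave in the other. In particular, it is not coercive, and the usual ergodic theory of Hamilton-Jacobi equations does not apply. Here, we ask whether such a game has a well-defined cost per unit time. We begin with the discounted formulation.

\begin{problem}\label{P1}
Let $\Tt^d=\Rr^d/\Zz^d$, let $a,b:\Tt^d\to(0,\infty)$ be Lipschitz, and let $\ell\in C(\Tt^d\times\Tt^d)$. Given $\epsi>0$, find the viscosity solution, $u^\epsi$, of
\begin{equation}\label{DP}
\epsi u^\epsi+a(x)|D_xu^\epsi|-b(y)|D_yu^\epsi|=\ell(x,y)\quad\text{in }\Tt^d\times\Tt^d.
\end{equation}
\end{problem}

The finite-horizon formulation is the following.

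\begin{problem}\label{P2}
With $a$, $b$, and $\ell$ as in Problem \ref{P1}, find the viscosity solution, $w$, of
\begin{equation}\label{EP}
\begin{cases}
w_t+a(x)|D_xw|-b(y)|D_yw|=\ell(x,y)&\text{in }\Tt^d\times\Tt^d\times(0,\infty),\\
w(\cdot,0)=0.
\end{cases}
\end{equation}
\end{problem}

In the underlying game, the pursuer, ${\bf x}$, and the evader, ${\bf y}$, are subject to the constraints $|\dot{\bf x}|\leq a({\bf x})$ and $|\dot{\bf y}|\leq b({\bf y})$. The pursuer minimizes, and the evader maximizes,
\[
\int_0^\infty e^{-\epsi t}\ell({\bf x}(t),{\bf y}(t))\,dt\qquad\text{or}\qquad\int_0^T\ell({\bf x}(t),{\bf y}(t))\,dt.
\]
The corresponding values are $u^\epsi$ and $w(\cdot,T)$; see \cite{ES} and \cite{BC}. The \emph{long-run value} is the limit of $\epsi u^\epsi$ as $\epsi\to0$, or of $w(\cdot,T)/T$ as $T\to\infty$. Its existence is the subject of this paper.

For coercive Hamiltonians, both limits exist and are constant \cite{LPV}. If the Hamiltonian is also convex, $u^\epsi$ itself converges once a constant multiple of $1/\epsi$ is subtracted \cite{DFIZ}. This finer statement can fail without convexity \cite{Z2}. Without coercivity, the long-run value may depend on the initial state. For one player, it exists under a nonexpansivity condition on the dynamics \cite{QR}. Much less is known for two players; see the survey \cite{BCQ}.

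The convex-concave eikonal equation was studied by Alvarez and Bardi \cite{AB1,AB2}, who gave sufficient conditions for the limit to exist and be constant and raised the case of a general cost. The closest result to ours is due to Cardaliaguet \cite{C}, who treated a class of state-independent Hamiltonians on $\Tt^2$ that includes $|p_1|-\gamma|p_2|$. He proved that $\epsi u^\epsi$ converges to a constant under a nonresonance condition. In the resonant case, under a nondegeneracy condition on the zeros of the Hamiltonian, he proved that the limit still exists. For $d=1$, a change of variables makes $a$ and $b$ constant, so his theorem covers Problem \ref{P1}. To our knowledge, the existence of the limit for $d\geq2$ has remained open.

In discrete time, there are stochastic games without a long-run value \cite{V,Z1}, including games in which each player controls a separate state \cite{G,LR}. However, for such games with finitely many states, Garrec \cite{G} proved that the value exists if one of the players can move between any two of their own states in a prescribed time. In Problem \ref{P1}, both players can do this. One might therefore expect convergence, at least for analytic data. We show that it fails.

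We work with costs that increase with the separation between the players. Let $\|t\|$ denote the distance from $t$ to the nearest integer, and set $z_i=x_i-y_i$.

\begin{hyp}\label{A1}
We have $d\geq2$ and $\ell(x,y)=\Lambda(\|z_1\|,\|z_2\|)$, where $\Lambda:[0,\frac12]^2\to\Rr$ is continuous and nondecreasing in each variable.
\end{hyp}

For such a cost, we define
\[
\ell^-=\max\big\{\Lambda(\|z_1\|,0),\Lambda(0,\tfrac12)\big\},\qquad
\ell^+=\min\big\{\Lambda(\|z_1\|,\tfrac12),\Lambda(\tfrac12,0)\big\}.
\]
Our model example is
\begin{equation}\label{model}
\ell_0(x,y)=-2\cos2\pi z_1-\cos2\pi z_2,\qquad\text{for which}\quad \ell_0^+-\ell_0^-=2-2|\cos2\pi z_1|.
\end{equation}
Our main result is the following.

\begin{teo}\label{T1}
Suppose that Assumption \ref{A1} holds, and let $\sigma>0$. Then, there exist positive real-analytic functions $a$ and $b$ on $\Tt^d$, with $|a-1|\leq\sigma$ and $|b-1|\leq\sigma$, and a sequence $T_k\to\infty$ with the following property. For $\epsi_k=1/T_k$, the solutions of Problems \ref{P1} and \ref{P2} satisfy, on $\Tt^d\times\Tt^d$,
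\begin{equation}\label{main}
\begin{aligned}
\max\Big\{\epsi_ku^{\epsi_k},\frac{w(\cdot,T_k)}{T_k}\Big\}&\leq\ell^-+\sigma&&\text{if $k$ is odd},\\
\min\Big\{\epsi_ku^{\epsi_k},\frac{w(\cdot,T_k)}{T_k}\Big\}&\geq\ell^+-\sigma&&\text{if $k$ is even}.
\end{aligned}
\end{equation}
\end{teo}

Consequently, convergence fails for an open set of costs, and averaging over the initial state does not restore it.

\begin{cor}\label{C1}
For every $d\geq2$, there exist positive real-analytic speeds, $a$ and $b$, such that the following holds for every continuous $\ell$ with $|\ell-\ell_0|\leq\frac1{10}$. Neither $\epsi u^\epsi$ nor $w(\cdot,T)/T$ converges at any point where $|\cos2\pi z_1|<\frac45$. Their integrals over $\Tt^d\times\Tt^d$ do not converge either.
\end{cor}

The mechanism is as follows. The two players can travel around the torus in the first direction at the same asymptotic speed, and each must keep doing so to avoid losing ground in $z_1$. A small lateral speed, $s$, reduces this speed by an amount of order $s^2$. The loss is governed by an average with respect to a Mather measure, which we call the mobility. In Sections \ref{esti} and \ref{sel}, we show that the player with the larger mobility controls $z_2$. However, an arbitrarily small analytic perturbation can make the mobility arbitrarily large, and such a perturbation is felt only over very long horizons. In Section \ref{osc}, we apply these perturbations to the two players in turn. For this, we use the approximation by conjugation method of Anosov and Katok \cite{AK}; the instability that we exploit goes back to Arnold's analytic circle maps with singular conjugacies \cite{A}. Theorem \ref{T1} and Corollary \ref{C1} are proven in Section \ref{iso}.

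In Section \ref{const}, we show that convergence can also fail for state-independent dynamics. The construction uses an oscillating perturbation, in the spirit of \cite{V}, and is smooth but not analytic.

\begin{teo}\label{T2}
Let $d=2$. There exist a norm $N$ on $\Rr^2$, with $N^2$ smooth and $D^2(N^2)>0$ away from the origin, and a sequence $T_k\to\infty$ with the following property. Replace the Hamiltonian in \eqref{DP} and \eqref{EP} by $N(p)-|q|$, where $p$ and $q$ stand for the gradients in $x$ and $y$. Then, for every $\ell$ satisfying Assumption \ref{A1} and every $\sigma>0$, \eqref{main} holds for all large $k$.
\end{teo}

It follows that, in contrast with the planar result in \cite{C}, nondegeneracy of the zeros of a state-independent Hamiltonian does not give convergence in dimension three.

\begin{cor}\label{C2}
There exists a positively $1$-homogeneous $H\in C^\infty(\Rr^3\setminus\{0\})$, with $DH\neq0$ everywhere, such that the solutions of
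\[
\epsi u^\epsi+H(Du^\epsi)=-2\cos2\pi z_1-\cos2\pi z_2\quad\text{in }\Tt^3
\]
satisfy $\liminf_{\epsi\to0}\epsi u^\epsi=-1$ and $\limsup_{\epsi\to0}\epsi u^\epsi=1$ on $\{z_1=\frac14\}$.
\end{cor}

\begin{remark}
In Theorem \ref{T1}, the speeds are isotropic but not constant. In Theorem \ref{T2}, they are constant but not isotropic. We do not settle the special case of Problem \ref{P1} in which $d\geq2$ and both $a$ and $b$ are constant.
\end{remark}

\section{Lack of ergodicity}\label{LE}

If the data depend only on $x_1,x_2,y_1$, and $y_2$, then so do the solutions, by uniqueness. Thus, from now on, we take $d=2$ and write $\xi=(x,y)\in\Tt^4$. Here, we introduce the class of Hamiltonians used in the proofs. For these Hamiltonians, the long-run behavior retains a memory of $z_1$.

\subsection{Resonant Hamiltonians}

Although $z_1$ takes values in $\Tt$, its gradient, $Dz_1=(1,0,-1,0)$, is well defined.

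\begin{definition}
A function $H:\Tt^4\times\Rr^4\to\Rr$ is a \emph{resonant Hamiltonian} if $H(\xi,\cdot)$ is even and positively $1$-homogeneous,
\[
|H(\xi,P)-H(\xi',P')|\leq C\big(|P||\xi-\xi'|+|P-P'|\big)
\]
for some constant $C$, and $H(\xi,Dz_1)=0$ for all $\xi$.
\end{definition}

For such a Hamiltonian, we again denote by $u^\epsi$ and $w$ the solutions of
\begin{equation}\label{GP}
\epsi u^\epsi+H(\xi,Du^\epsi)=\ell\qquad\text{and}\qquad w_t+H(\xi,Dw)=\ell,\quad w(\cdot,0)=0.
\end{equation}
For continuous $\ell$, each of these problems has a unique continuous viscosity solution and satisfies the comparison principle \cite{BC}. We use comparison in two forms.
\begin{itemize}
\item[(i)] If $\ell$ changes by at most $\delta$ in the uniform norm, then so do $\epsi u^\epsi$ and $w(\cdot,t)/t$.
\item[(ii)] Let $\Omega\subset\Tt^4$ be open. A $C^1$ supersolution in $\Omega$ that is continuous on $\overline\Omega$ and lies above $u^\epsi$ on $\partial\Omega$ lies above $u^\epsi$ in $\Omega$. The same holds for $w$ in $\Omega\times(t_0,t_1]$, with the parabolic boundary, and, with the inequalities reversed, for subsolutions.
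\end{itemize}

\begin{pro}\label{trivial}
Let $H$ be resonant, and suppose that Assumption \ref{A1} holds. Then, for all $\epsi,t>0$, both $\epsi u^\epsi$ and $w(\cdot,t)/t$ lie between $\Lambda(\|z_1\|,0)$ and $\Lambda(\|z_1\|,\frac12)$.
\end{pro}

\begin{proof}
If $\beta\in C^1(\Tt)$, then $H(\xi,D(\beta(z_1)))=0$. Hence, $\beta(z_1)/\epsi$ and $t\beta(z_1)$ are supersolutions of \eqref{GP} whenever $\beta(z_1)\geq\ell$. We obtain the upper bound by approximating $\Lambda(\|\cdot\|,\frac12)$ from above. The lower bound is analogous.
\end{proof}

\subsection{A family of examples}

Given smooth functions $v$ and $\kappa>0$ on $\Tt^2$, let
\[
H_{v,\kappa}(x,p)=\sqrt{(p_1+v(x)p_2)^2+\kappa(x)^2p_2^2}.
\]
This is the dual norm of the Riemannian metric $dx_1^2+\kappa^{-2}(dx_2-v\,dx_1)^2$. Because $H_{v,\kappa}(x,\pm e_1)=1$, the Hamiltonian
\begin{equation}\label{ham}
H(x,y,p,q)=H_{v_1,\kappa_1}(x,p)-H_{v_2,\kappa_2}(y,q)
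\end{equation}
is resonant for every choice of $v_i$ and $\kappa_i$. For the cost \eqref{model}, Proposition \ref{trivial} gives $\epsi u^\epsi\leq-1$ on $\{z_1=0\}$ and $\epsi u^\epsi\geq1$ on $\{z_1=\frac12\}$. Thus, no limit can be constant. This alone does not prevent convergence. For example, if $v_i=0$ and $\kappa_i=1$, then $\epsi u^\epsi=\ell_0$ for all $\epsi$.

\section{Preliminary estimates}\label{esti}

In this section, we reduce \eqref{main} to the construction of small perturbations of $z_1$ on which $H$ has almost a definite sign.

\begin{definition}
Let $H$ be resonant and let $\eta,T>0$. Let $\phi\in C^\infty(\Tt^4)$ satisfy $|\phi|\leq\eta$, and set $h_\phi(\xi)=H(\xi,Dz_1+D\phi(\xi))$. We say that $\phi$ is an \emph{upper $(\eta,T)$-barrier} if
\[
Th_\phi\geq-\eta\ \text{ on }\Tt^4\qquad\text{and}\qquad Th_\phi\geq1/\eta\ \text{ on }\{\|z_2\|\geq\eta\}.
\]
It is a \emph{lower $(\eta,T)$-barrier} if
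\[
Th_\phi\leq\eta\ \text{ on }\Tt^4\qquad\text{and}\qquad Th_\phi\leq-1/\eta\ \text{ on }\{\|z_2-\tfrac12\|\geq\eta\}.
\]
\end{definition}

\begin{pro}\label{barrier}
Suppose that Assumption \ref{A1} holds, and let $\sigma>0$. Then, there exists $\eta\in(0,\frac14)$, depending only on $\sigma$ and $\Lambda$, with the following property. Let $H$ be resonant, $T>0$, and $\epsi=1/T$. If $H$ has an upper $(\eta,T)$-barrier, then
\[
\max\{\epsi u^\epsi,w(\cdot,T)/T\}\leq\ell^-+\sigma\quad\text{on }\Tt^4.
\]
If $H$ has a lower $(\eta,T)$-barrier, then
\[
\min\{\epsi u^\epsi,w(\cdot,T)/T\}\geq\ell^+-\sigma\quad\text{on }\Tt^4.
\]
\end{pro}

\begin{proof}
First, we fix the constants. Let $M=1+\max|\Lambda|$, and take $\delta\in(0,1)$ with $(5+2M)\delta\leq\sigma$. Choose $\varrho\in(0,\frac14)$ such that $\Lambda$ changes by at most $\delta$ when both of its arguments change by at most $\varrho$. Choose $K\geq1$ with $\delta e^{K\varrho/2}\geq2M$, and set
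\[
\eta=\min\Big\{\frac\varrho2,\ \frac{e^{-K}}{K},\ \frac{\delta^2e^{-K}}{2M}\Big\}.
\]

Let $\phi$ be an upper $(\eta,T)$-barrier. Fix $r\in[0,\frac12]$, and let
\[
m=\max\{\Lambda(r,0),\Lambda(0,\tfrac12)\},\qquad\Omega=\{0<z_1<r+\varrho\}.
\]
Because $r+\varrho<1$, we may regard $z_1$ as a real-valued function on $\overline\Omega$. There, we define
\[
W=m+2\delta+\delta e^{K(z_1+\phi-r)}.
\]
We claim that
\begin{equation}\label{super}
W+tH(\xi,DW)\geq\ell\quad\text{in }\Omega,\qquad\text{for all }t\in[\delta T,T].
\end{equation}
By homogeneity,
\[
H(\xi,DW)=\delta Ke^{K(z_1+\phi-r)}h_\phi,
\]
and $|z_1+\phi-r|\leq1$ on $\overline\Omega$. If $\|z_2\|\geq\eta$, then
\[
tH(\xi,DW)\geq\delta^2Ke^{-K}/\eta\geq2M.
\]
Since $W\geq-M$ and $\ell\leq M$, \eqref{super} follows in this case. If $\|z_2\|<\eta$, then
\[
tH(\xi,DW)\geq-\delta Ke^K\eta\geq-\delta.
\]
Moreover, by the monotonicity of $\Lambda$ and the choice of $\varrho$,
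\[
\ell\leq\Lambda(\min\{r+\varrho,\tfrac12\},\eta)\leq m+\delta.
\]
Since $W\geq m+2\delta$, \eqref{super} follows again.

Next, we examine the boundary. On $\{z_1=0\}$, we have $W\geq\Lambda(0,\frac12)$. On $\{z_1=r+\varrho\}$, we have $W\geq-M+\delta e^{K\varrho/2}\geq M$. Hence, by Proposition \ref{trivial},
\[
u^\epsi\leq TW\quad\text{and}\quad w(\cdot,t)\leq tW\qquad\text{on }\partial\Omega.
\]
By \eqref{super}, $TW$ is a supersolution of the discounted equation in $\Omega$. Thus, $\epsi u^\epsi\leq W$ on $\overline\Omega$. Likewise, $tW+2M\delta T$ is a supersolution of the evolution equation in $\Omega\times(\delta T,T]$. At $t=\delta T$, it is at least $M\delta T\geq w(\cdot,\delta T)$. Thus, $w(\cdot,T)/T\leq W+2M\delta$ on $\overline\Omega$.

On $\{z_1=r\}$, we have $\ell^-=m$ and, because $K\eta\leq1$, $W\leq m+5\delta$. This proves the upper bound there. To obtain it on $\{z_1=-r\}$, we repeat the argument with $-z_1$ and $-\phi$, using that $H$ is even.

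Finally, suppose that $H$ has a lower barrier. The functions $-u^\epsi$ and $-w$ solve \eqref{GP} with Hamiltonian $-H$ and cost $-\ell$. After translating $y$ by $(\frac12,\frac12)$, the lower barrier for $H$ becomes an upper barrier for $-H$, and the cost satisfies Assumption \ref{A1} with
\[
\tilde\Lambda(s,t)=-\Lambda(\tfrac12-s,\tfrac12-t).
\]
The constants chosen above also serve for $\tilde\Lambda$. The upper bound for this problem is the asserted lower bound.
\end{proof}

\section{Selection by the mobility}\label{sel}

Now, we construct barriers for the Hamiltonians \eqref{ham}. We consider drifts for which the vector fields $(1,v_1)$ and $(1,v_2)$ are conjugate to the same constant field, $(1,\rho)$.

Let $\Xx$ be the set of functions $X:\Rr^2\to\Rr$ such that $\partial_2X>0$ and both $X-x_2$ and $\log\partial_2X$ are $\Zz^2$-periodic and extend to entire functions on $\mathbb{C}^2$. For $X\in\Xx$ and $\rho\in\Rr$, let
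\[
v[X,\rho]=\frac{\rho-\partial_1X}{\partial_2X}.
\]
This function is periodic and entire. It is characterized by the identity
\begin{equation}\label{conj}
(\partial_1+v[X,\rho]\partial_2)X=\rho.
\end{equation}
For a smooth function $\kappa>0$, we define the \emph{mobility} by
\[
\mu(X,\kappa)=\int_{\Tt^2}\kappa^2(\partial_2X)^3\,dx.
\]

\begin{remark}
Because $H_{v,\kappa}(x,Dx_1)=1$, the integral curves of $(1,v)$ lift to minimizing geodesics in $\Rr^2$. If $v=v[X,\rho]$ and $\rho$ is irrational, their only invariant probability measure is $\partial_2X\,dx$. This is the projected Mather measure \cite{M} of the class $[dx_1]$, and the mobility is the corresponding average of $(\kappa\,\partial_2X)^2$.
\end{remark}

In the next proposition, we show that the larger mobility determines the type of the barrier. The proof uses a perturbed test function, as in \cite{E}.

\begin{pro}\label{mobility}
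Let $\eta\in(0,\frac14)$, let $\rho$ be irrational, and let $\kappa_1,\kappa_2>0$ be smooth. Let $X,Y\in\Xx$ satisfy $|X(x)-x_2|\leq\eta/4$ and $|Y(y)-y_2|\leq\eta/4$. Suppose that $\mu(X,\kappa_1)\neq\mu(Y,\kappa_2)$. Then, there exists $s_0>0$ with the following property. If $0<s<s_0$ and $v_1,v_2$ are smooth functions with
\begin{equation}\label{close}
|v_1-v[X,\rho]|\leq s^2,\qquad|v_2-v[Y,\rho]|\leq s^2,
\end{equation}
then \eqref{ham} has an $(\eta,s^{-5/2})$-barrier. It is an upper barrier if $\mu(X,\kappa_1)>\mu(Y,\kappa_2)$ and a lower barrier otherwise.
\end{pro}

\begin{proof}
Write $\mu_1=\mu(X,\kappa_1)$, $\mu_2=\mu(Y,\kappa_2)$, and $\gamma=|\mu_1-\mu_2|/4$. Let
\[
L_1=\partial_{x_1}+v[X,\rho](x)\,\partial_{x_2},\qquad L_2=\partial_{y_1}+v[Y,\rho](y)\,\partial_{y_2}.
\]

First, we construct approximate correctors. The map $x\mapsto(x_1,X(x))$ is a diffeomorphism of $\Tt^2$. It carries $L_1$ to $\partial_1+\rho\partial_2$ and $\partial_2X\,dx$ to the Lebesgue measure. In the new coordinates, $(\kappa_1\partial_2X)^2$ has mean $\mu_1$, and we can approximate it uniformly by trigonometric polynomials with the same mean. Since $\rho$ is irrational, every trigonometric polynomial with zero mean is the image of another one under $\partial_1+\rho\partial_2$. The same applies to $Y$. Hence, there exist $\chi_1,\chi_2\in C^\infty(\Tt^2)$ such that
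\[
G_1=L_1\chi_1+(\kappa_1\partial_2X)^2,\qquad G_2=L_2\chi_2+(\kappa_2\partial_2Y)^2
\]
satisfy
\begin{equation}\label{Gi}
|G_i-\mu_i|\leq\gamma,\qquad i=1,2.
\end{equation}

Next, let $Z=X(x)-Y(y)$, which defines a map from $\Tt^4$ to $\Tt$. We have $\|Z-z_2\|\leq\eta/2$ and, by \eqref{conj},
\begin{equation}\label{invariant}
(L_1+L_2)Z=0.
\end{equation}
Given $\psi\in C^\infty(\Tt)$, we set
\[
\phi=s\psi(Z)+\frac{s^2}2\psi'(Z)^2\big(\chi_1(x)-\chi_2(y)\big).
\]
Then, $\phi=O(s)$ in $C^1$, and
\[
\phi_{x_2}=s\psi'(Z)\,\partial_2X+O(s^2),\qquad\phi_{y_2}=-s\psi'(Z)\,\partial_2Y+O(s^2).
\]
Here and below, the error terms are uniform on $\Tt^4$ and over all $v_1,v_2$ satisfying \eqref{close}. Replacing $v_1$ and $v_2$ by $v[X,\rho]$ and $v[Y,\rho]$ changes $h_\phi$ by at most $s^2(|\phi_{x_2}|+|\phi_{y_2}|)=O(s^3)$. Therefore,
\begin{align*}
h_\phi&=\sqrt{(1+L_1\phi)^2+\kappa_1^2\phi_{x_2}^2}-\sqrt{(1-L_2\phi)^2+\kappa_2^2\phi_{y_2}^2}+O(s^3)\\
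&=(L_1+L_2)\phi+\tfrac12\big(\kappa_1^2\phi_{x_2}^2-\kappa_2^2\phi_{y_2}^2\big)+O(s^3).
\end{align*}
By \eqref{invariant},
\[
(L_1+L_2)\phi=\frac{s^2}2\psi'(Z)^2(L_1\chi_1-L_2\chi_2).
\]
Combining the preceding identities, we obtain
\begin{equation}\label{expansion}
h_\phi=\frac{s^2}2\psi'(Z)^2\big(G_1(x)-G_2(y)\big)+O(s^3).
\end{equation}

Suppose that $\mu_1>\mu_2$. Then, $G_1-G_2\geq2\gamma$ by \eqref{Gi}. We choose $\psi$ such that $\psi'(t)=1$ for $\|t\|\geq\eta/2$; this is possible because $\psi'$ is unrestricted on the remaining arc. In particular, $\psi'(Z)=1$ wherever $\|z_2\|\geq\eta$. For $T=s^{-5/2}$, \eqref{expansion} gives
\[
Th_\phi\geq\gamma s^{-1/2}\psi'(Z)^2-Cs^{1/2}.
\]
Thus, $\phi$ is an upper $(\eta,T)$-barrier for all small $s$.

If $\mu_1<\mu_2$, we choose $\psi$ with $\psi'(t)=1$ for $\|t-\frac12\|\geq\eta/2$. Then,
\[
Th_\phi\leq-\gamma s^{-1/2}\psi'(Z)^2+Cs^{1/2},
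\]
and $\phi$ is a lower $(\eta,T)$-barrier for all small $s$.
\end{proof}

\section{Existence of oscillating metrics}\label{osc}

Here, we find analytic drifts for which upper and lower barriers alternate. For a periodic function with a holomorphic extension, we write
\[
\|f\|_*=\sup\{|f(x)|:\ x\in\mathbb{C}^2,\ |\operatorname{Im}x_1|<1,\ |\operatorname{Im}x_2|<1\}.
\]
We begin by showing that the mobility of one player can be made large while both drifts barely change.

\begin{lem}\label{step}
Let $X,Y\in\Xx$, $\rho\in\Rr$, and $\tau,R>0$. Then, there exist $\tilde X\in\Xx$ and an irrational number, $\tilde\rho$, such that $|\tilde X-X|\leq\tau$ on $\Rr^2$, $\mu(\tilde X,1)>R$, and
\[
\|v[\tilde X,\tilde\rho]-v[X,\rho]\|_*\leq\tau,\qquad\|v[Y,\tilde\rho]-v[Y,\rho]\|_*\leq\tau.
\]
\end{lem}

\begin{proof}
For each fixed element of $\Xx$, the drift depends continuously on the rotation number in the norm $\|\cdot\|_*$. Thus, we can select a rational number, $r$, with
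\[
\|v[X,r]-v[X,\rho]\|_*\leq\tau/2,\qquad\|v[Y,r]-v[Y,\rho]\|_*\leq\tau/2.
\]
For $K>0$, define $\theta$ by $\theta(0)=0$ and
\[
1+\theta'(t)=c_Ke^{K\cos2\pi t},\qquad c_K^{-1}=\int_0^1e^{K\cos2\pi t}\,dt.
\]
Then, $\theta$ is $1$-periodic and entire. As $K\to\infty$, the probability densities $1+\theta'$ concentrate at one point of $\Tt$, so their $L^3$ norms diverge. We fix $K$ such that
\[
\mu(X,1)\int_0^1(1+\theta')^3\,dt>R.
\]

For a positive integer $n$ with $nr\in\Zz$, let
\[
\tilde X=X+\frac1n\,\theta\big(n(X-rx_1)\big).
\]
An integer translation of $x$ changes $n(X-rx_1)$ by an integer. Hence, $\tilde X-x_2$ is periodic and entire, and so is
\[
\log\partial_2\tilde X=\log\partial_2X+\log c_K+K\cos\big(2\pi n(X-rx_1)\big).
\]
Accordingly, $\tilde X\in\Xx$. Let $f$ be the continuous periodic function determined by $f(x_1,X(x))=(\partial_2X(x))^2$. Changing variables and using the Riemann-Lebesgue lemma in $t$, we get
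\[
\mu(\tilde X,1)=\int_{\Tt^2}f(x_1,t)\big[1+\theta'(n(t-rx_1))\big]^3\,dx_1dt
\longrightarrow\mu(X,1)\int_0^1(1+\theta')^3\,dt
\]
as $n\to\infty$. We fix $n$ so large that $\mu(\tilde X,1)>R$ and $|\tilde X-X|\leq\tau$.

Finally, by \eqref{conj}, the vector field $L=\partial_1+v[X,r]\partial_2$ annihilates $X-rx_1$. Therefore, $L\tilde X=r$; that is,
\[
v[\tilde X,r]=v[X,r].
\]
With $\tilde X$ fixed, any irrational $\tilde\rho$ sufficiently close to $r$ has the required properties.
\end{proof}

\begin{pro}\label{drifts}
Let $\eta\in(0,\frac14)$ and $\tau_0>0$. Then, there exist real-analytic functions $v_1,v_2$ on $\Tt^2$, with $\|v_i\|_*\leq\tau_0$, and a sequence $T_k\to\infty$ with the following property. For all smooth $\kappa_1,\kappa_2:\Tt^2\to[\frac12,2]$, the Hamiltonian \eqref{ham} has an upper $(\eta,T_k)$-barrier for every odd $k$ and a lower $(\eta,T_k)$-barrier for every even $k$.
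\end{pro}

\begin{proof}
We construct $X_k,Y_k\in\Xx$, $\rho_k\in\Rr$, and $s_k>0$ by induction, starting from $X_0=x_2$, $Y_0=y_2$, and $\rho_0=0$. At step $k\geq1$, let
\[
\tau_k=2^{-k}\min\{\eta/4,\tau_0,s_1^2,\dots,s_{k-1}^2\}.
\]
If $k$ is odd, we set $Y_k=Y_{k-1}$ and apply Lemma \ref{step} to $X_{k-1}$, $Y_{k-1}$, and $\rho_{k-1}$, with $\tau=\tau_k$ and $R=16\mu(Y_k,1)$. This gives $X_k$ and an irrational $\rho_k$ such that
\[
\mu(X_k,\tfrac12)>\mu(Y_k,2).
\]
If $k$ is even, we exchange the roles of the players and obtain
\[
\mu(X_k,2)<\mu(Y_k,\tfrac12).
\]
In both cases, $|X_k-x_2|$ and $|Y_k-y_2|$ are at most $\sum_{j\leq k}\tau_j\leq\eta/4$. Thus, Proposition \ref{mobility} applies to $X_k$, $Y_k$, and $\rho_k$, with $(\kappa_1,\kappa_2)=(\frac12,2)$ for odd $k$ and $(\kappa_1,\kappa_2)=(2,\frac12)$ for even $k$. We choose $s_k\leq1/k$ below the threshold given there and set $T_k=s_k^{-5/2}$.

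By construction, $v[X_k,\rho_k]$ and $v[Y_k,\rho_k]$ are Cauchy sequences for $\|\cdot\|_*$. Their limits, $v_1$ and $v_2$, are periodic and real-analytic. Because the initial drifts vanish, $\|v_i\|_*\leq\tau_0$. Moreover,
\[
\max\big\{\|v_1-v[X_k,\rho_k]\|_*,\ \|v_2-v[Y_k,\rho_k]\|_*\big\}\leq\sum_{j>k}\tau_j\leq s_k^2.
\]
Hence, \eqref{close} holds at every step, and the barriers exist for the above constant values of $\kappa_1$ and $\kappa_2$.

The Hamiltonian \eqref{ham} is nondecreasing in $\kappa_1$ and nonincreasing in $\kappa_2$. Therefore, an upper barrier for $(\frac12,2)$ is an upper barrier for all $\kappa_1,\kappa_2$ with values in $[\frac12,2]$. The same holds for a lower barrier for $(2,\frac12)$.
\end{proof}

\section{Isothermal coordinates}\label{iso}

To prove Theorem \ref{T1}, we must bring \eqref{ham} to the isotropic form in \eqref{DP}. Every metric on $\Tt^2$ is conformal to a flat one, but the flat torus need not be square. We use the freedom in the choice of $\kappa_1$ and $\kappa_2$ to make it square.

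\begin{lem}\label{conformal}
For every $\delta>0$, there exists $\tau_0>0$ with the following property. Let $v$ be real-analytic on $\Tt^2$, with $\|v\|_*\leq\tau_0$. Then, there exist real-analytic functions $\kappa:\Tt^2\to[\frac12,2]$ and $a:\Tt^2\to(0,\infty)$ and a real-analytic diffeomorphism, $U$, of $\Tt^2$ such that $|a-1|\leq\delta$, $|U(x)-x|\leq\delta$, and
\begin{equation}\label{isotropic}
H_{v,\kappa}(x,DU(x)^Tp)=a(U(x))|p|\qquad\text{for all }x\in\Tt^2,\ p\in\Rr^2.
\end{equation}
\end{lem}

\begin{proof}
Let
\[
A=\frac1\kappa\begin{pmatrix}1&v\\ v&v^2+\kappa^2\end{pmatrix},
\]
so that $\det A=1$ and $H_{v,\kappa}(x,p)^2=\kappa\,Ap\cdot p$. Let $f$ be the periodic solution with zero mean of
\[
\div\big(A(e_1+Df)\big)=0,
\]
and set
\[
U_1=x_1+f,\qquad F=(F_1,F_2)=\int_{\Tt^2}ADU_1\,dx.
\]

First, we choose $\kappa$ so that $F=e_1$. For a small $\omega>0$ and $(\lambda,\vartheta)\in Q=[-\omega,\omega]\times[0,\frac\pi2]$, let $\kappa=e^g$, where
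\[
g=\lambda+\omega\cos\vartheta\,\cos2\pi(x_1+x_2)+\omega\sin\vartheta\,\cos2\pi(x_1-x_2).
\]
Suppose for the moment that $v=0$, so that $A=\operatorname{diag}(e^{-g},e^g)$. By the energy estimate, $f=f_0+O(\omega^2)$ in $H^1(\Tt^2)$, where $f_0$ has zero mean and $\Delta f_0=\partial_1g$. In particular,
\[
\partial_2f_0=\frac\omega2\big(\cos\vartheta\,\cos2\pi(x_1+x_2)-\sin\vartheta\,\cos2\pi(x_1-x_2)\big).
\]
Because $Df$ has zero mean, we obtain, uniformly on $Q$,
\begin{align*}
F_1&=\int_{\Tt^2}e^{-g}+(e^{-g}-1)\partial_1f\,dx=1-\lambda+O(\omega^2),\\
F_2&=\int_{\Tt^2}(e^g-1)\partial_2f\,dx=\frac{\omega^2}4\cos2\vartheta+O(\omega^3).
\end{align*}
For general $v$, the matrix $A$ changes by $O(\tau_0)$ in the uniform norm. By the energy estimate, so does $F$. Hence, the preceding expansions remain valid if we take $\tau_0=\omega^3$.

For small $\omega$, it follows that $F_1-1$ has opposite signs on the sides $\lambda=\pm\omega$ of $Q$, and that $F_2$ has opposite signs on the sides $\vartheta=0$ and $\vartheta=\frac\pi2$. Since $F$ is continuous on $Q$, the Poincar\'e-Miranda theorem gives a point at which $F=e_1$. We fix the corresponding $\kappa$. It takes values in $[\frac12,2]$ for small $\omega$.

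Next, we define $U$. Let $J$ be the rotation with $Je_1=e_2$. The field $ADU_1$ is divergence-free and has mean $e_1$. Thus, $JADU_1$ is curl-free and has mean $e_2$. Accordingly,
\[
JADU_1=DU_2
\]
for a function $U_2$ such that $U_2-x_2$ is periodic with zero mean. Because $A$ is symmetric with determinant one, $AJA=J$. Therefore,
\[
ADU_1\cdot DU_2=0,\qquad ADU_2\cdot DU_2=ADU_1\cdot DU_1.
\]
Setting $U=(U_1,U_2)$, we conclude that
\[
H_{v,\kappa}(x,DU^Tp)^2=\kappa\,(ADU_1\cdot DU_1)\,|p|^2.
\]

Finally, Cauchy's estimate for $v$ gives $\|A-I\|_{C^1}\leq C\omega$. By the Schauder estimates \cite{GT}, $\|f\|_{C^1}\leq C\omega$, and, hence, $\|U-\mathrm{id}\|_{C^1}\leq C\omega$. Thus, for small $\omega$, $U$ is a diffeomorphism of $\Tt^2$. It is real-analytic because solutions of linear elliptic equations with analytic coefficients are analytic \cite{MN}. We define $a>0$ by
\[
a(U(x))^2=\kappa\,ADU_1\cdot DU_1.
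\]
Then, $a$ is real-analytic, $|a-1|\leq C\omega$, and \eqref{isotropic} holds. It remains to take $\omega$ small in terms of $\delta$.
\end{proof}

We now have all the ingredients of the main result.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\eta$ be given by Proposition \ref{barrier} with $\sigma/3$ in place of $\sigma$. Choose $\delta\in(0,\sigma]$ such that $\ell$, $\ell^-$, and $\ell^+$ change by at most $\sigma/3$ when each of $x$ and $y$ moves by at most $\delta$. Let $\tau_0$ be given by Lemma \ref{conformal}, and let $v_1$, $v_2$, and $T_k$ be given by Proposition \ref{drifts}. Applying Lemma \ref{conformal} to $v_1$ and $v_2$, we obtain $(\kappa_1,a,U)$ and $(\kappa_2,b,V)$, respectively.

Let $u^\epsi$ and $w$ solve Problems \ref{P1} and \ref{P2} with these speeds, and set $\Psi(x,y)=(U(x),V(y))$. By \eqref{isotropic}, $u^\epsi\circ\Psi$ and $w(\Psi(\cdot),t)$ solve \eqref{GP} with the Hamiltonian \eqref{ham} and the cost $\ell\circ\Psi$. This cost differs from $\ell$ by at most $\sigma/3$.

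If $k$ is odd, \eqref{ham} has an upper $(\eta,T_k)$-barrier. Proposition \ref{barrier} and property (i) in Section \ref{LE} then give
\[
\epsi_ku^{\epsi_k}\circ\Psi\leq\ell^-+\frac{2\sigma}3\leq\ell^-\circ\Psi+\sigma.
\]
The same bound holds for $w(\Psi(\cdot),T_k)/T_k$. Since $\Psi$ is onto, this proves the first inequality in \eqref{main}. The lower barriers give the second one in the same way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We apply Theorem \ref{T1} to $\ell_0$ with $\sigma=\frac1{10}$. By comparison, replacing $\ell_0$ by $\ell$ changes the normalized values by at most $\frac1{10}$. Hence, by \eqref{model}, each even-indexed term of $\epsi_ku^{\epsi_k}$ exceeds each odd-indexed term by at least
\[
\frac85-2|\cos2\pi z_1|.
\]
The same holds for $w(\cdot,T_k)/T_k$. This quantity is positive where $|\cos2\pi z_1|<\frac45$, and its integral is $\frac85-\frac4\pi>0$.
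\end{proof}

\section{State-independent dynamics}\label{const}

We end with an explicit example. Now, the advantage alternates between the players because their norms cross infinitely often near the direction $e_1$.

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\beta\in C_c^\infty((\frac12,2))$ with $0\leq\beta\leq1$ and $\beta(1)=1$. For a small $c>0$, let $c_k=ce^{-k^2}$ and
\[
h(s)=\sum_{k\geq1}(-1)^{k+1}c_k\,\beta(4^ks).
\]
The terms have disjoint supports, all contained in $(0,\frac12)$. For every $j$, the series converges in $C^j(\Rr)$ and $\|h\|_{C^j}\leq C_jc$. We define
\[
N(p)=|p|+|p_1|\,h(p_2/p_1),
\]
where the second term is zero if $p_1=0$. This term vanishes unless $|p_2|\leq|p_1|/2$. Hence, $N$ is even, positively $1$-homogeneous, and smooth away from the origin. For small $c$, we have $N>0$ and $D^2(N^2)>0$ away from the origin, so $N$ is a norm. Because $N(e_1)=1$, the Hamiltonian $N(p)-|q|$ is resonant.

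Let $T_k=(c_kc_{k+1})^{-1/2}$. Then,
\[
T_kc_k=e^{k+1/2},\qquad T_kc_{k+1}=e^{-k-1/2}.
\]
Given $\ell$ and $\sigma$, let $\eta$ be as in Proposition \ref{barrier}. Choose $\psi\in C^\infty(\Tt)$ with $\psi'\leq1$ everywhere and $\psi'(t)=1$ for $\|t\|\geq\eta$.

For odd $k$, we set $\phi=4^{-k}\psi(z_2)$. Then,
\[
h_\phi=h\big(4^{-k}\psi'(z_2)\big).
\]
Because $\psi'\leq1$, only the terms of $h$ with index at least $k$ contribute. Accordingly, $h_\phi\geq-c_{k+1}$ everywhere, and $h_\phi=c_k$ where $\|z_2\|\geq\eta$. Thus, $\phi$ is an upper $(\eta,T_k)$-barrier for all large odd $k$. In the same way, $4^{-k}\psi(z_2-\frac12)$ is a lower $(\eta,T_k)$-barrier for all large even $k$. Proposition \ref{barrier} now gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $h$ and $N$ be as above, and fix $\chi\in C_c^\infty(\Rr)$ with $\chi(0)=1$. We define
\[
H(p)=p_3+|p_1|\,h(p_2/p_1)\,\chi(p_3/p_1),
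\]
with the same convention at $p_1=0$. This function is positively $1$-homogeneous and smooth away from the origin. For small $c$, we have $\partial_{p_3}H\geq\frac12$.

By uniqueness, $u^\epsi$ does not depend on $z_3$. Because
\[
H(p_1,p_2,0)=N(p_1,p_2)-|(p_1,p_2)|,
\]
the function $(x,y)\mapsto u^\epsi(x-y)$ solves the discounted problem in Theorem \ref{T2} with the cost $\ell_0$. On $\{z_1=\frac14\}$, Proposition \ref{trivial} gives $|\epsi u^\epsi|\leq1$. On the same set, $\ell_0^-=-1$ and $\ell_0^+=1$. Hence, by Theorem \ref{T2}, $\epsi_ku^{\epsi_k}$ tends there to $-1$ along odd $k$ and to $1$ along even $k$.
\end{proof}

\end{document}
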